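\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\K}{\mathbb{K}}
\newcommand{\tO}{\tilde O}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}

\title{Minimum Cycle Bases: From Matrix Multiplication to Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The \emph{Minimum Cycle Basis} problem asks for a lightest set of cycles that forms a basis of the cycle space of a graph with $n$ vertices and $m$ edges. A long line of work lowered its running time from $O(m^3n)$ [Horton; SICOMP '87] to $\tO(m^2n)$ [Kavitha, Mehlhorn, Michail, Paluch; ICALP '04], and then to $O(m^\omega)$ [Amaldi, Iuliano, Jurkiewicz, Mehlhorn, Rizzi; ESA '09]. The last bound is the cost of Gaussian elimination on a dense $m\times m$ matrix, and it has stood even for unweighted graphs. Is dense linear algebra really needed?

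We give a randomized $\tO(m^2)$-time algorithm for unweighted graphs. Any polynomial improvement would beat Wiedemann's 1986 bound for the rank of a sparse matrix. For real weights we compute an exact minimum in time $\tO(m^{3-1/(\omega-1)})$, which is polynomially below $m^\omega$ for every $\omega>2$, and a $(1+\epsilon)$-approximation in time $\tO(m^2/\epsilon)$. The exact bounds extend to minimum homology bases. Our main tool finds a basis among the rows of a sparse matrix in near-quadratic time. It builds on the combination of random kernel elements and row sampling that Fischer and Schmidt recently used for Preprocessed 3SUM.
\end{abstract}

\section{Introduction}
Many graph algorithms finish with Gaussian elimination and inherit its cost. Each of them raises the same question: \emph{``If the input is sparse, does the linear algebra have to be dense?''} Elimination fills a sparse matrix in, and from then on the best available tool is fast matrix multiplication, with exponent $\omega$. Avoiding the fill-in usually takes a different kind of algorithm.

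The classical success is Wiedemann's method~\cite{Wie86}. It solves a $D\times D$ system with $\tO(D)$ nonzero entries over a finite field in time $\tO(D^2)$, and it yields the rank within the same bound~\cite{KS91}. Over the reals, it took until 2021 to solve well-conditioned sparse systems faster than matrix multiplication~\cite{PV21}.

A recent example comes from fine-grained complexity. Fischer and Schmidt~\cite{FS26} replace a set of reals by integers with the same 3SUM solutions. They write each solution as a linear equation and pick a \emph{random kernel element}, which satisfies these equations and, with high probability, no unintended one. Their system has far more equations than its $D$ unknowns, so they thin it out by random sampling. They stop at $O(D)$ spanning equations, which is all they need, and remark that the known route to an actual basis~\cite{CKL13} takes matrix multiplication time. For some problems, however, the basis is the output. We carry their method over to a classical problem of this kind.

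\paragraph{Minimum cycle bases.}
Viewed as vectors over $\F$, the cycles of a connected graph span a space of dimension $m-n+1$. The task is to find a basis of this space that consists of cycles and has minimum total weight. Such bases are used in the analysis of electrical networks, for ring perception in chemistry, and in surface reconstruction; see the survey~\cite{KLM09}.

The fastest known algorithm is due to Amaldi, Iuliano, Jurkiewicz, Mehlhorn, and Rizzi~\cite{AIJ09} and takes time $O(m^\omega)$. To our knowledge, no better bound was known even for unweighted graphs with $O(n)$ edges. The graph-theoretic part of the computation is a set of shortest path trees, which costs only $\tO(mn)$. The rest of the time is spent on linear algebra.

\paragraph{Main result.}
For unweighted graphs we remove matrix multiplication altogether.

\begin{theorem}\label{thm:unweighted}
A minimum cycle basis of an unweighted graph with $m$ edges can be computed in time $\tO(m^2)$ by a randomized algorithm.
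\end{theorem}

On sparse graphs this is, up to logarithmic factors, the time for one breadth-first search from every vertex. The exponent $2$ is also a natural barrier. An $O(m^{2-\epsilon})$-time algorithm would compute the rank of a sparse matrix over $\F$ polynomially faster than Wiedemann's method (Theorem~\ref{thm:barrier}).

With arbitrary weights we also get below the previous bound.

\begin{theorem}\label{thm:weighted}
For a graph with $m$ edges and positive real weights, there are randomized algorithms that compute
\begin{enumerate}
\item[(a)] a minimum cycle basis in time $\tO(m^{3-1/(\omega-1)})$, and
\item[(b)] a cycle basis of weight at most $1+\epsilon$ times the minimum in time $\tO(m^2/\epsilon)$, for any $\epsilon\in[1/m,1]$.
\end{enumerate}
\end{theorem}

The exponent in (a) is smaller than $\omega$ by $(\omega-2)^2/(\omega-1)$, so this is a polynomial improvement for every $\omega>2$. The bottleneck is the inversion of a sparse matrix, which we use as a black box. With the inversion algorithm of Casacuberta and Kyng~\cite{CK22}, the time is $O(m^{2.214})$. We do not know whether exact $\tO(m^2)$ time is possible for general weights.

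Both theorems rest on a statement about sparse matrices. Given $M$ vectors of dimension $D$ with at most $t$ nonzero entries each, we select a basis of their span in time $\tO((M+D^2)t)$; see Theorem~\ref{thm:basis}. This is the running time in which~\cite{FS26} select up to $16D$ spanning vectors.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lccc}
\toprule
\textbf{Source} & \textbf{Running time} & \textbf{Weighted?} & \textbf{Deterministic?}\\
\midrule
Horton~\cite{Hor87} & $O(m^3n)$ & $\checkmark$ & $\checkmark$\\
de Pina~\cite{dP95} & $O(m^3+mn^2\log n)$ & $\checkmark$ & $\checkmark$\\
Golynski--Horton~\cite{GH02} & $O(m^\omega n)$ & $\checkmark$ & $\checkmark$\\
Kavitha et al.~\cite{KMMP04} & $O(m^2n+mn^2\log n)$ & $\checkmark$ & $\checkmark$\\
Amaldi et al.~\cite{AIJ09} & $O(m^\omega)$ & $\checkmark$ & $\times$\\
Rathod~\cite{Rat20} & $\tO(m^\omega)$ & $\checkmark$ & $\checkmark$\\
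\midrule
\textbf{Theorem~\ref{thm:unweighted}} & $\tO(m^2)$ & $\times$ & $\times$\\
\textbf{Theorem~\ref{thm:weighted}(a)} & $\tO(m^{3-1/(\omega-1)})$ & $\checkmark$ & $\times$\\
\bottomrule
\end{tabular}
\caption{Exact algorithms for minimum cycle bases in general graphs. Some improvements by logarithmic factors are omitted.}
\label{tab:history}
\end{table}

\paragraph{History and the role of matrix multiplication.}
Horton~\cite{Hor87} gave the first polynomial-time algorithm. He showed that it suffices to run the greedy algorithm on $O(mn)$ candidate cycles built from shortest paths. De Pina~\cite{dP95} instead maintained vectors orthogonal to the cycles found so far. Golynski and Horton~\cite{GH02} and Kavitha, Mehlhorn, Michail, and Paluch~\cite{KMMP04} accelerated the two approaches by fast matrix multiplication. Amaldi et al.~\cite{AIJ09} combined them, testing candidates against random orthogonal vectors, and Rathod~\cite{Rat20} matched their bound deterministically up to logarithmic factors. Table~\ref{tab:history} lists these results. All of them work with a dense matrix of dimension $m-n+1$. For this reason the recent subcubic algorithm for all-pairs shortest paths~\cite{AV26} does not by itself improve the $O(m^\omega)$ bound. Faster algorithms are known for planar graphs~\cite{BSW15}, and spanners have been used to obtain $(2k-1)$-approximations~\cite{KMM11}.

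\paragraph{Other settings.}
In computational topology one is given a simplicial complex with weighted edges, and cycles that bound triangles are regarded as trivial. A \emph{minimum homology basis} is a lightest set of cycles that forms a basis of the first homology group over $\F$. The known algorithms again take at least matrix multiplication time~\cite{DLW18,Rat20}. Our algorithms adapt directly; see Section~\ref{sec:weighted}.

\begin{corollary}\label{cor:homology}
A minimum homology basis of a two-dimensional simplicial complex with $m$ edges can be computed by a randomized algorithm in time $\tO(m^2)$ for unit weights, and in time $\tO(m^{3-1/(\omega-1)})$ for positive real weights.
\end{corollary}

\paragraph{The model.}
We use a word RAM with $O(\log m)$-bit words. The exact algorithms only add and compare real weights. The approximation algorithm also multiplies them by rational numbers.

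\section{Preliminaries}

Graphs are simple, undirected and connected, so $n\le m+1$. (Components can be treated separately.) Edge weights $w$ are positive, and $d$ denotes distance. We identify edge sets with vectors in $\F^E$, and a walk with the set of edges that it uses an odd number of times. A \emph{cycle} is a simple cycle, and $Z$ is the span of all cycles.

\begin{definition}[Minimum Cycle Basis]
Given a graph, find a set of cycles that is a basis of $Z$ and minimizes the sum of the weights of its members.
\end{definition}

Let $Z_\ell$ be the span of the cycles of weight at most $\ell$. We write $a\equiv_\ell b$ if $a+b\in Z_\ell$. Two standard facts are used throughout.
\begin{enumerate}
\item[(F1)] Every element of $Z$ is a disjoint union of cycles. Hence a closed walk of weight at most $\ell$ lies in $Z_\ell$.
\item[(F2)] A cycle basis is minimum if and only if, for every $\ell$, its members of weight at most $\ell$ span $Z_\ell$. This is the greedy criterion for matroids.
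\end{enumerate}

For every vertex $r$, fix a shortest path tree $T_r$, and let $P_{rv}$ be its path from $r$ to $v$. For an edge $e=uv$ outside $T_r$, the \emph{candidate} $C_{r,e}$ and its \emph{price} are
\[
C_{r,e}=P_{ru}+e+P_{rv},\qquad p_{r,e}=d(r,u)+w(e)+d(r,v).
\]
A candidate is a cycle whose weight is at most its price.

\begin{lemma}[Horton~\cite{Hor87}]\label{lem:horton}
A cycle $C$ through $r$ is a sum of candidates $C_{r,e}$ of price at most $w(C)$. In particular, the candidates of price at most $\ell$ span $Z_\ell$.
\end{lemma}
\begin{proof}
Sum $P_{ru}+e+P_{rv}$ over all edges $e=uv$ of $C$. Each tree path appears twice, so the sum is $C$, and the terms with $e\in T_r$ vanish. The two arcs of $C-e$ from $r$ to $u$ and to $v$ show that $p_{r,e}\le w(C)$.
\end{proof}

Put $k=\lceil\log_2 n\rceil$. We need the usual ball-growing construction of a spanner.

\begin{lemma}[\cite{PS89}]\label{lem:spanner}
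Consider a multigraph, possibly with loops, that has $\nu\le n$ non-isolated vertices. In near-linear time we can select a set $H$ of at most $2\nu$ edges and find, for every edge $f$, a path $W_f$ in $H$ with at most $2k+1$ edges that joins the endpoints of $f$.
\end{lemma}
\begin{proof}
Grow balls $U_0,U_1,\dots$ around a vertex of the remaining graph until $|U_{j+1}|\le2|U_j|$. This happens for some $j\le k$. Add a breadth-first tree of $U_{j+1}$ to $H$, delete $U_j$, and repeat. We add fewer than two edges per deleted vertex. Each deleted edge has one end in $U_j$ and the other in $U_{j+1}$, so the tree joins its ends by at most $2j+1$ edges. The search scans only edges that are then deleted.
\end{proof}

A vector is \emph{$t$-sparse} if it has at most $t$ nonzero entries. We let $\omega$ be any exponent such that $s\times s$ matrices can be multiplied with $O(s^\omega)$ operations in characteristic~$2$. Our algorithms are Monte Carlo and succeed \emph{with high probability}, meaning with probability $1-m^{-c}$ for any desired constant $c$. Random vectors are drawn over an extension field $\K$ of $\F$ whose size is a sufficiently large polynomial in $m$. Passing to $\K$ does not change which vectors are linearly dependent, and a field operation takes polylogarithmic time. In the statements about matrices, failure probabilities, the size of $\K$ and the factors hidden by $\tO$ refer to any parameter $m$ that polynomially bounds the dimensions.

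\section{Algorithm for Unweighted Graphs}

We first outline the algorithm. By (F2), it suffices to go through the lengths $\ell=3,4,\dots$ and to extend a basis of $Z_{\ell-1}$ to a basis of $Z_\ell$ by candidates of price $\ell$. The basic step is to decide which candidates are already spanned. Here the idea of Fischer and Schmidt~\cite{FS26} applies. They label numbers by a random solution of their 3SUM equations, and we label edges by a random solution of the equations given by known cycles.

\begin{observation}\label{obs:labels}
Let $S$ be a set of cycles. Choose $x\in\K^E$ uniformly at random subject to $\sum_{e\in C}x_e=0$ for all $C\in S$. The labels along a cycle in $\spn S$ sum to zero. The labels along any other cycle sum to zero with probability $1/|\K|$.
\end{observation}

Amaldi et al.~\cite{AIJ09} obtain such labels from an explicit basis of the solution space, which is a dense matrix. We would like to obtain them from Wiedemann's method. Three obstacles are in the way.
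\begin{enumerate}
\item There can be $\Theta(mn)$ candidates, which is far too many equations.
\item The labels tell us which cycles to discard. They do not tell us which of the remaining cycles can be taken \emph{together}, and taking them one at a time needs up to $m$ systems.
\item There can be polynomially many different lengths, and long cycles give dense equations.
\end{enumerate}

The row sampling of~\cite{FS26} removes the first obstacle. For the second we add a dual step, which gives the following theorem. It allows the vectors to be given implicitly, and it is proved in Section~\ref{sec:algebra}.

\begin{theorem}[Sparse Basis Extension]\label{thm:basis}
Let $I$ be a linearly independent set of $t$-sparse vectors in $\F^D$, and let $X$ be a list of $M$ further $t$-sparse vectors. Suppose that each member of $X$ can be written out in time $\tO(t)$, and that for any given $y\in\K^D$ all products $\langle y,x\rangle$ with $x\in X$ can be computed in total time $T\ge M$. Then a randomized algorithm finds $J\subseteq X$ such that $I\cup J$ is a basis of $\spn(I\cup X)$, in time $\tO(T+D^2t)$.
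\end{theorem}

For an explicit list we can take $T=\tO(Mt)$. The third obstacle disappears because long cycles live in a small space. Once all cycles of length at most $L$ are spanned, we can pass to dimension $D=\tO(m/L)$. Each of the next $L$ lengths then costs $\tO(D^2L)=\tO(m^2/L)$.

\subsection{Technical Proof}

\begin{lemma}[Coarsening]\label{lem:coarsen}
For an unweighted graph and $2\le L<n$, we can compute in time $\tO(mn)$ a linear map $\pi\colon\F^E\to\F^D$ such that
\begin{enumerate}
\item[(i)] $D=O(m\log n/L)$,
\item[(ii)] $\pi(e)$ is $O(\log n)$-sparse for every edge $e$, and
\item[(iii)] every $z\in Z$ with $\pi(z)=0$ lies in $Z_L$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $L<20k$, take the identity. Otherwise let $\rho=\lfloor L/(20k)\rfloor\ge1$. Greedily choose a maximal set of centers with pairwise distances greater than $2\rho$. Their balls of radius $\rho$ are disjoint and contain more than $\rho$ vertices each, so there are at most $n/\rho$ centers. A simultaneous breadth-first search from the centers gives a spanning forest $F$ of depth at most $2\rho$.

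Contract the trees of $F$, keep all edges of $E\setminus F$, and apply Lemma~\ref{lem:spanner}. Define $\pi\colon\F^E\to\F^H$ by $\pi(e)=0$ for $e\in F$ and $\pi(e)=W_e$ for $e\notin F$. Since $|H|\le2n/\rho$, properties (i) and (ii) hold.

For (iii), let $e\notin F$. The closed walk formed by $e$ and $W_e$ in the contracted graph has at most $2k+2$ edges. Joining consecutive edges by paths in $F$ turns it into a closed walk $Q_e$ of the original graph, of length at most
\[
(2k+2)(4\rho+1)\le 20k\rho\le L.
\]
Thus $Q_e\in Z_L$ by (F1), and outside $F$ the vector $Q_e$ equals $e+\pi(e)$. Now let $z\in Z$ with $\pi(z)=0$. The vector $z+\sum_{e\in z\setminus F}Q_e$ belongs to $Z$, and outside $F$ it equals $\pi(z)=0$. A forest contains no nonzero element of $Z$. Hence $z=\sum_{e\in z\setminus F}Q_e\in Z_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unweighted}]
We build a set $B$ of cycles in rounds $\ell=3,\dots,n$. Round $\ell$ adds cycles of length at most $\ell$ and turns $B$ from a basis of $Z_{\ell-1}$ into a basis of $Z_\ell$. We start from $B=\emptyset$, since $Z_2=0$. By (F2), the final set is a minimum cycle basis. For each power of two $L$ with $2\le L<n$, the rounds $L<\ell\le2L$ form a \emph{phase}.

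At the start of a phase we compute the map $\pi$ of Lemma~\ref{lem:coarsen}. We use Theorem~\ref{thm:basis} to select a basis $I$ of $\pi(Z_L)$ from the images of the cycles in $B$. We also sample a set $R$ of $\lceil c\,n\log n/L\rceil$ roots, uniformly and with replacement, for a large constant $c$. Let $X_\ell$ be the list of candidates with a root in $R$ and price exactly $\ell$.

\begin{claim}
With high probability, $Z_\ell=Z_{\ell-1}+\spn X_\ell$ for all rounds $\ell$ of the phase.
\end{claim}
\begin{proof}
For the analysis, fix a minimum cycle basis $B^*$ in advance. The set $R$ misses a given cycle of length more than $L$ with probability at most $(1-L/n)^{c\,n\log n/L}\le n^{-c}$. So with high probability it meets every such member of $B^*$. By (F2), the space $Z_\ell$ is spanned by $Z_{\ell-1}$ and the members of $B^*$ of length $\ell$. By Lemma~\ref{lem:horton}, each of those is a sum of candidates with a root in $R$ and price at most $\ell$. Such a candidate lies in $X_\ell$ or in $Z_{\ell-1}$.
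\end{proof}

At the start of round $\ell$, the set $I$ is a basis of $\pi(Z_{\ell-1})$. We apply Theorem~\ref{thm:basis} to extend it by images of members of $X_\ell$, and we add these members to $B$. By the claim, $I$ is now a basis of $\pi(Z_\ell)$. The kernel of $\pi$ on $Z$ is contained in $Z_L\subseteq Z_{\ell-1}$, so $\pi$ induces an isomorphism
\[
Z_\ell/Z_{\ell-1}\;\cong\;\pi(Z_\ell)/\pi(Z_{\ell-1}).
\]
Therefore $B$ is now a basis of $Z_\ell$.

It remains to bound the running time. Every cycle handled in the phase has length at most $2L$. Its image is thus $t$-sparse for $t=O(L\log n)$, and the image of a candidate can be written out in time $\tO(L)$ by walking up its tree. We have $D^2t=\tO(m^2/L)$. Setting up the phase takes time $\tO(mn+mL+m^2/L)$.

Given $y\in\K^D$, we compute the edge labels $x_e=\langle y,\pi(e)\rangle$ in time $\tO(m)$. For each $r\in R$, one traversal of $T_r$ gives the label sums along all paths $P_{rv}$. The product $\langle y,\pi(C_{r,e})\rangle$ is then a sum of three known values. Hence $T=\tO(|R|m)=\tO(mn/L)$, and a round takes time $\tO(m^2/L)$. A phase has at most $L$ rounds, and there are $O(\log n)$ phases.
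\end{proof}

\section{Sparse Linear Algebra}\label{sec:algebra}

In this section we prove Theorem~\ref{thm:basis}, and then an ordered version of it for the weighted case.

\subsection{Technical Overview}

Suppose that we have $O(D)$ sparse vectors and want a basis among them. Fischer and Schmidt draw a sample $S$ and discard the vectors \emph{outside} $S$ that it spans. This step follows a pattern that goes back to Clarkson~\cite{Cla95} and to Karger, Klein, and Tarjan~\cite{KKT95}. It shrinks a long list quickly, but it stalls when the list is only a constant factor longer than its rank, because a sample may then span nothing new.

We also look \emph{inside} the sample. A member of $S$ that is not spanned by the other members can be accepted, and all such members can be accepted at once. A random kernel element of the transposed matrix identifies them. For graphs, this is how Pritchard and Thurimella~\cite{PT11} find bridges.

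The two rules complement each other exactly. Put each vector into $S$ with probability $1/2$, and reveal the coin of a given vector $x$ last. If the rest of the sample spans $x$, then one outcome of the coin discards $x$. If it does not, then the other outcome accepts $x$. So every vector is decided with probability $1/2$, whatever the matrix is. Alternating between accepting and discarding is also the pattern of the parallel basis algorithm of Karp, Upfal, and Wigderson~\cite{KUW88}. They have only an independence oracle and need polynomially many rounds.

\subsection{Basic Tools}

We use three known results, each over the field $\K$.

\begin{lemma}[Kernel Sampling~\cite{Wie86,KS91}]\label{lem:kernel}
Given a matrix with $O(D)$ rows, $O(D)$ columns and $O(Dt)$ nonzero entries, a randomized algorithm returns a uniformly random element of its kernel in time $\tO(D^2t)$, except for a failure event of polynomially small probability.
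\end{lemma}

\begin{lemma}[Sparse Inversion~\cite{EGGSV07}]\label{lem:inverse}
The inverse of a nonsingular $D\times D$ matrix with $\tO(D)$ nonzero entries can be computed by a Las Vegas algorithm in expected time $\tO(D^{3-1/(\omega-1)})$.
\end{lemma}

The \emph{greedy basis} of a sequence of vectors consists of the members that are not spanned by their predecessors. It is also known as the row rank profile.

\begin{lemma}[\cite{IMH82,JPS13}]\label{lem:dense}
The greedy basis of at most $s$ vectors of dimension at most $s$ can be computed in time $\tO(s^\omega)$.
\end{lemma}

The next lemma implements the two rules. Members of a list are distinguished by their positions, even when they are equal as vectors.

\begin{lemma}[Two Tests]\label{lem:tests}
In the setting of Theorem~\ref{thm:basis}, let $S\subseteq X$ have size $O(D)$. In time $\tO(T+D^2t)$ we can compute, with high probability,
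\begin{align*}
\mathrm{Out}(S)&=\{x\in X\setminus S: x\in\spn(I\cup S)\},\\
\mathrm{In}(S)&=\{x\in S: x\notin\spn(I\cup (S\setminus\{x\}))\}.
\end{align*}
\end{lemma}
\begin{proof}
Let $A$ be the matrix whose rows are the members of $I$ and $S$. It has $O(D)$ rows because $|I|\le D$. By Lemma~\ref{lem:kernel}, sample uniformly random vectors $y$ and $z$ with $Ay=0$ and $A^{\mathsf T}z=0$.

If $x$ lies in the row space of $A$, then $\langle y,x\rangle=0$. Otherwise $\langle\cdot,x\rangle$ is a nonzero functional on $\ker A$, so $\langle y,x\rangle$ is uniform in $\K$. This identifies $\mathrm{Out}(S)$.

The vector $z$ is a random linear dependency among the rows. If a row $x$ is not spanned by the other rows, then $z_x=0$ in every dependency. Otherwise some dependency has a nonzero coefficient at $x$, so $z_x$ is uniform in $\K$. This identifies $\mathrm{In}(S)$. Each of the $M$ decisions is wrong with probability at most $1/|\K|$.
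\end{proof}

\subsection{Finding a Basis}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Repeat the following step until $X$ is empty.
\begin{enumerate}
\item If $|X|>16D$, let $S$ be a uniformly random subset of $X$ of size $4D$. Otherwise, put each member of $X$ into $S$ independently with probability $1/2$.
\item Compute $\mathrm{In}(S)$ and $\mathrm{Out}(S)$ by Lemma~\ref{lem:tests}.
\item Move $\mathrm{In}(S)$ from $X$ to $I$, and delete $\mathrm{Out}(S)$ from $X$.
\end{enumerate}
We analyze the run in which all tests are correct.

The set $I$ stays independent. Indeed, a dependency among the members of $I\cup\mathrm{In}(S)$ has coefficient zero at every member of $\mathrm{In}(S)$, so it is a dependency in the old set $I$. The span of $I\cup X$ does not change, because the deleted vectors are spanned by $I\cup S$, and these are all kept. Hence $I$ is a basis of the original span once $X$ is empty.

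We show that each step halves $|X|$ in expectation. There are two cases.
\begin{enumerate}
\item[(i)] \emph{If $|X|>16D$} (the case treated in~\cite{FS26}): Let $x$ be uniform in $X\setminus S$. Given the set $S\cup\{x\}$, the vector $x$ is a uniformly random one of its $4D+1$ members. If $x\notin\mathrm{Out}(S)$, then $x$ is not spanned by the other members. The members with this property are linearly independent, so there are at most $D$ of them. Thus $x$ survives with probability less than $1/4$. The expected number of survivors is at most $4D+|X|/4\le|X|/2$.
\item[(ii)] \emph{If $|X|\le16D$:} Fix $x\in X$ and condition on $S'=S\setminus\{x\}$. If $x\in\spn(I\cup S')$, then $x$ is deleted whenever $x\notin S$. If $x\notin\spn(I\cup S')$, then $x$ is moved to $I$ whenever $x\in S$. The coin of $x$ is independent of $S'$, so $x$ leaves $X$ with probability $1/2$.
\end{enumerate}
After $j$ steps, the expected size of $X$ is at most $M/2^j$. By Markov's inequality, $X$ is empty after logarithmically many steps with high probability, and we abort if it is not. Each step takes time $\tO(T+D^2t)$. A union bound over the steps covers the errors of the tests.
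\end{proof}

\subsection{Finding the Greedy Basis}

\begin{theorem}[Sparse Greedy Basis]\label{thm:greedy}
Given a sequence of $M$ vectors in $\F^D$, each with $\tO(1)$ nonzero entries, a randomized algorithm computes its greedy basis in time $\tO(M+D^{3-1/(\omega-1)})$.
\end{theorem}
\begin{proof}
Whenever we compute a greedy basis, we first append the $D$ unit vectors to the sequence. This makes the rank equal to $D$ and does not affect the earlier members.

\emph{Short sequences.} Suppose that $M\le16D$. Cut the padded sequence into at most $q=\lceil D^{1-2/\omega}\rceil$ consecutive blocks of size $s=O(D/q)$. With one call to Theorem~\ref{thm:basis} per block, choose a subset $B_j$ of each block $j$ such that $B_1\cup\dots\cup B_j$ is a basis for the span of the first $j$ blocks. This takes time $\tO(qD^2)$.

Invert the matrix whose rows are all the chosen vectors, using Lemma~\ref{lem:inverse}. The coordinates of any member of the sequence in this basis are a sum of $\tO(1)$ rows of the inverse, so we obtain all of them in time $\tO(D^2)$. Modulo the earlier blocks, a vector of block $j$ is described by its coordinates at $B_j$. Hence it belongs to the greedy basis if and only if this restricted vector belongs to the greedy basis of the restricted block. Lemma~\ref{lem:dense} handles all blocks in time $\tO(qs^\omega)$.

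Both $qD^2$ and $qs^\omega$ are $O(D^{3-2/\omega})$. Since $\omega\ge2$, we have $2/\omega\ge1/(\omega-1)$, so the inversion dominates.

\emph{Long sequences.} Here we use the sampling step of~\cite{KKT95}, with the backwards analysis of~\cite{Cha98}. While the sequence $X$ has more than $16D$ members, draw a uniformly random subsequence $S$ of length $4D$. Delete every $x\in X\setminus S$ that is spanned by the members of $S$ preceding it. This changes neither the span of any prefix nor the greedy basis. A vector $x\notin S$ survives only if it lies in the greedy basis of $S\cup\{x\}$, which has at most $D$ members. As in case (i) above, the expected length at least halves. With high probability, logarithmically many steps lead to a short sequence.

To carry out a step, compute the greedy basis $b_1,\dots,b_D$ of the padded sample as above. By one more inversion, compute the dual basis $b_1^*,\dots,b_D^*$. Choose $\alpha_1,\dots,\alpha_D\in\K$ at random, and form all suffix sums
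\[
y_j=\sum_{i>j}\alpha_ib_i^*\qquad(0\le j\le D)
\]
in time $\tO(D^2)$. The members of $S$ preceding $x$ span the same space as $b_1,\dots,b_j$, where $j$ counts the basis vectors preceding $x$. If $x$ lies in this space, then $\langle y_j,x\rangle=0$. Otherwise $\langle y_j,x\rangle$ is uniform in $\K$. So each $x$ is tested in time $\tO(1)$, with error probability at most $1/|\K|$.
\end{proof}

\section{Algorithm for Weighted Graphs}\label{sec:weighted}

With weights, a light cycle can have many edges, so the candidates do not form a sparse matrix. We get around this by using a freedom of the greedy algorithm: adding lighter cycles to a candidate does not change whether it is selected. We introduce $O(n\log n)$ extra coordinates that stand for paths. Modulo lighter cycles, every candidate then becomes a short sum of edges and paths.

Fix a minimum spanning tree $F$.

\begin{lemma}[Sparse Encoding]\label{lem:encoding}
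There are an integer $D=m+O(n\log n)$ and a linear map $\lambda\colon\F^D\to\F^E$, equal to the identity on the first $m$ coordinates, for which we can compute the following in time $\tO(mn)$:
\begin{enumerate}
\item[(i)] a basis $K$ of $\ker\lambda$ that consists of $O(\log n)$-sparse vectors,
\item[(ii)] for each vertex $v$, a vector $\tau_v$ with at most one nonzero entry, such that $\lambda(\tau_u+\tau_v)$ is the path in $F$ between $u$ and $v$, and
\item[(iii)] for each candidate $C$ of price $p$, an $O(\log^2n)$-sparse vector $s_C$ with $\lambda(s_C)\equiv_{p/2}C$.
\end{enumerate}
\end{lemma}
\begin{proof}
We identify the first $m$ unit vectors with the edges and create the others one at a time. A new unit vector $a$ comes with a \emph{defining vector} $b$, which is $O(\log n)$-sparse and uses only earlier coordinates. We set $\lambda(a)=\lambda(b)$ and put $a+b$ into $K$. The members of $K$ are independent, and they rewrite every vector in terms of edges alone. This proves (i).

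For (ii), root $F$ and set $\tau_v=0$ at the root. For any other vertex $v$, with parent $u$, create $\tau_v$ with defining vector $\tau_u+e$, where $e=uv$.

\emph{Halving a path.} Let $u\ne v$. Let $u'$ be the last vertex of $P_{uv}$ with $d(u,u')\le d(u,v)/2$, and let $e=u'v'$ be the next edge. Then also $d(v',v)\le d(u,v)/2$. The part of $P_{uv}$ before $e$ is $P_{uu'}$. The part after $e$ forms, together with $P_{v'v}$, a closed walk of weight at most $d(u,v)$. Hence
\begin{equation}\label{eq:halve}
P_{uv}\;\equiv_{d(u,v)}\;P_{uu'}+e+P_{v'v}.
\end{equation}
We compute all shortest path trees in time $\tO(mn)$. Jump pointers in these trees then locate $e$ in time $O(\log n)$ per pair.

\emph{A first encoding of paths.} Put $\kappa=6k+6$ and $\sigma(u,u)=0$. For every ordered pair $u\ne v$ we construct an $O(\log n)$-sparse vector $\sigma(u,v)$ with
\begin{equation}\label{eq:sigma}
\lambda(\sigma(u,v))\;\equiv_{\kappa\, d(u,v)}\;P_{uv}.
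\end{equation}
We process the pairs in groups. If $\delta$ is the least distance of an unprocessed pair, the next group consists of all pairs with distance in $[\delta,2\delta)$. Call two vertices \emph{close} if their path in $F$ uses only edges of weight at most $\delta/n$. This is an equivalence relation, and such a path weighs less than $\delta$. Form a multigraph on the equivalence classes with one edge for each pair of the group, and apply Lemma~\ref{lem:spanner} to obtain $H$.

For each pair $(a,b)\in H$, halve $P_{ab}$ at an edge $e=a'b'$. The pairs $(a,a')$ and $(b',b)$ have distance less than $\delta$, so $\sigma$ is already defined for them. Create a unit vector $h_{ab}$ with defining vector $\sigma(a,a')+e+\sigma(b',b)$. By~\eqref{eq:halve} and~\eqref{eq:sigma},
\[
\lambda(h_{ab})\equiv_{\kappa\delta}P_{ab}.
\]

Now let $(u,v)$ be any pair of the group. Lemma~\ref{lem:spanner} joins the classes of $u$ and $v$ by at most $2k+1$ pairs of $H$. Their paths $P_{ab}$ can be linked into a walk from $u$ to $v$ by at most $2k+2$ paths in $F$ between close vertices. Let $\sigma(u,v)$ be the sum of the vectors $h_{ab}$ for these pairs and the vectors $\tau_x+\tau_y$ for the linking paths. Together with $P_{uv}$, the walk is closed and has weight at most
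\[
(2k+2)\cdot2\delta+(2k+2)\cdot\delta=\kappa\delta.
\]
Since $\delta\le d(u,v)$, this proves~\eqref{eq:sigma}.

\emph{Counting coordinates.} The two vertices of a pair in the group are not close, since their distance is at least $\delta$. They are joined by a path whose edges weigh less than $2\delta$. As $F$ is a minimum spanning tree, the same holds for their path in $F$. So every non-isolated class is incident with an edge of $F$ of weight in $(\delta/n,2\delta)$. The value of $\delta$ at least doubles from one group to the next, so each edge of $F$ is in this range for $O(\log n)$ groups. Therefore the number of groups and the total size of all sets $H$ are both $O(n\log n)$. Each group takes time $\tO(n)$ plus near-linear time in its number of pairs, for a total of $\tO(n^2)$.

\emph{Removing the factor $\kappa$.} Let $\sigma_0=\sigma$ and $\sigma_j(u,u)=0$. With the notation of~\eqref{eq:halve}, define
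\[
\sigma_{j+1}(u,v)=\sigma_j(u,u')+e+\sigma_j(v',v).
\]
By induction, $\lambda(\sigma_j(u,v))\equiv_\ell P_{uv}$ for $\ell=\max(1,\kappa/2^j)\,d(u,v)$. Take $j=\lceil\log_2\kappa\rceil$. Then $\sigma_j(u,v)$ is $O(\log^2n)$-sparse and $\lambda(\sigma_j(u,v))\equiv_{d(u,v)}P_{uv}$.

Finally, for a candidate $C=C_{r,e}$ with $e=uv$ and price $p$, put $s_C=\sigma_j(r,u)+e+\sigma_j(r,v)$. The triangle inequality gives $d(r,u),d(r,v)\le p/2$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}(a)]
Sort the at most $mn$ candidates by price. Apply Theorem~\ref{thm:greedy} to the sequence that lists $K$ first and then the vectors $s_C$ in this order. Output the candidates whose vectors are selected. The time is $\tO(mn+m^{3-1/(\omega-1)})$, and $mn=O(m^2)$.

For a candidate $C$ of price $p$, the vector $\lambda(s_C)+C$ lies in $Z_{p/2}$. By Lemma~\ref{lem:horton}, it is spanned by earlier candidates. By induction, every prefix of the vectors $\lambda(s_C)$ has the same span as the corresponding prefix of the candidates. Since $K$ spans $\ker\lambda$, the vector $s_C$ is spanned by its predecessors if and only if $C$ is spanned by earlier candidates. So we output the greedy basis of the candidates. Its members of price at most $\ell$ have weight at most $\ell$ and span $Z_\ell$, by Lemma~\ref{lem:horton}. It is therefore minimum by (F2).
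\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}(b)]
We may assume that the graph is not a tree. Let $w^*$ be the largest weight of an edge outside $F$, and let $\mathrm{OPT}$ be the minimum weight of a cycle basis. That edge lies on a member of every cycle basis, so $\mathrm{OPT}\ge w^*$. The fundamental cycle of an edge $e\notin F$ weighs at most $n\,w(e)$, and hence $Z_{nw^*}=Z$. Put $\ell_j=(1+\epsilon)^j\epsilon w^*/(mn)$.

Let $B_0$ consist of the fundamental cycles of the edges outside $F$ of weight at most $\ell_0$. Its total weight is at most $\epsilon w^*$, and its span contains $Z_{\ell_0}$. Start with the independent set $I$ that consists of $K$ and the preimages $e+\tau_u+\tau_v$ of these cycles. For $j=1,2,\dots$, extend $I$ by the vectors $s_C$ of price in $(\ell_{j-1},\ell_j]$, using Theorem~\ref{thm:basis}. Stop after the first $j$ with $\ell_j\ge nw^*$. This takes $\tO(1/\epsilon)$ calls and total time $\tO(mn+m^2/\epsilon)$.

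In call $j$ we have $\lambda(s_C)\equiv_{\ell_{j-1}}C$, because $\epsilon\le1$. By induction, after call $j$ the chosen cycles and $B_0$ together form a basis of $\spn B_0+Z_{\ell_j}$. Given $\ell\ge0$, consider the least $j$ with $\ell_j\ge\ell$. Every cycle chosen in calls $1,\dots,j$ weighs at most $(1+\epsilon)\ell$, and at most $\dim Z-\dim Z_\ell$ cycles are chosen afterwards. By (F2), the latter quantity is the number of members of a minimum basis that weigh more than $\ell$. Integrating over $\ell$ shows that the chosen cycles weigh at most $(1+\epsilon)\mathrm{OPT}$. Including $B_0$, the total is at most $(1+2\epsilon)\mathrm{OPT}$, and we rescale $\epsilon$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:homology}]
Let $Y$ be the span of the boundaries of the triangles, of which there are at most $mn$. We seek a lightest basis of $Z/Y$. By the greedy criterion, it suffices that for every $\ell$ its members of weight at most $\ell$ span $(Z_\ell+Y)/Y$.

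For unit weights, first select a basis of $Y$ among the triangles by Theorem~\ref{thm:basis}, in time $\tO(m^2)$. Use it as the initial set $B$ in the proof of Theorem~\ref{thm:unweighted}. That proof applies with $Z_\ell+Y$ in place of $Z_\ell$: the claim remains true after adding $Y$ to both sides, and the kernel of $\pi$ on $Z$ is still contained in the span of $B$. We output the cycles added during the rounds.

For real weights, insert the $3$-sparse boundaries directly after $K$ in the proof of Theorem~\ref{thm:weighted}(a). The same induction, taken modulo $Y$, shows that we obtain the greedy basis of the candidates in $Z/Y$.
\end{proof}

\section*{AI Disclosure}
This paper, including its proofs, was written by an AI system. It has not been checked by a human referee.

\appendix
\section{A Barrier at Quadratic Time}

We show that the exponent in Theorem~\ref{thm:unweighted} cannot be lowered without progress on sparse rank computation. To our knowledge, no polynomial improvement over the quadratic bound of~\cite{Wie86,KS91} is known for that problem. The construction adapts the reduction from rank to Betti numbers by Edelsbrunner and Parsa~\cite{EP14}.

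\begin{theorem}\label{thm:barrier}
Let $0<\epsilon\le1$. If minimum cycle bases of unweighted graphs can be computed in time $O(m^{2-\epsilon})$, then the rank of an $N\times N$ matrix $A$ over $\F$ with $O(N)$ nonzero entries can be computed in time $O(N^{2-\epsilon})$.
\end{theorem}
\begin{proof}
Take $N$ cycles of length $4$, one for each row, that share a vertex $o$ and are otherwise disjoint. For each nonzero column, let $v_0,\dots,v_{p-1}$ be the closed walk from $o$ that traverses once each cycle whose row has a $1$ in this column. Indices are taken modulo $p$. Add a new cycle $u_0,\dots,u_{p-1}$, a new vertex $a$, and the edges $u_iv_i$, $u_iv_{i+1}$ and $u_ia$ for all $i$. The resulting graph is simple and has $O(N)$ edges.

The original $4$-cycles contain no triangle, we have $p\ge4$, and $v_i\ne v_{i+2}$ for all $i$. So the only triangles of the graph are
\[
v_iv_{i+1}u_i,\qquad v_{i+1}u_iu_{i+1},\qquad a\,u_iu_{i+1}.
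\]
For each column, they form a disc whose boundary is attached along the walk. The first homology group of the resulting complex is $Z/Z_3$. It has one generator per row and one relation per column, so $\dim(Z/Z_3)=N-\rank A$. By (F2), this is the number of cycles of length greater than $3$ in any minimum cycle basis.
\end{proof}

\end{document}
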